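\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{The $\eta$-inverted $\R$-motivic sphere via the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42, 55Q45, 55T15}
\keywords{motivic homotopy theory, $\eta$-inverted stable homotopy group, Bockstein operation}

\begin{abstract}
We give a short proof of Guillou and Isaksen's calculation of the
$\eta$-inverted $2$-completed $\R$-motivic stable homotopy groups.
Like the original proof, it starts from the known answer over $\C$.
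That answer is the mod $2$ homotopy of the $\eta$-inverted real sphere,
so the problem is to find the orders of a sequence of cyclic groups.
A degree count shows that the first has order $8$.
The Leibniz rule for the mod $2^r$ Bockstein then gives all the others.
No Adams differentials, Toda brackets, or Hermitian $K$-theory are needed.
\end{abstract}

\maketitle

\section{Introduction}

No power of the motivic Hopf map $\eta$ vanishes, and the stable homotopy
groups that remain after inverting it are known completely.
Over $\C$, Andrews and Miller \cite{AM} proved the formula
\[
\hat\pi^\C_{*,*}[\eta^{-1}] = \F_2[\eta^{\pm 1},\sigma,\mu_9]/\sigma^2
\]
conjectured in \cite{GI1}.
Here $\hat\pi_{*,*}$ denotes the homotopy of the $2$-completed sphere.

Guillou and Isaksen \cite{GI2} took this formula as the starting point
for the calculation over $\R$. They determine the whole $h_1$-inverted
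Adams $E_2$-page with a $\rho$-Bockstein spectral sequence and exclude
hidden relations with Massey products. They then use Toda brackets to find
Adams differentials of every length.
Wilson \cite{W} extended the calculation to $\mathbb{Q}$.
Ormsby and R\"ondigs \cite{OR} studied the slice spectral sequence, and in
characteristic zero they reduced its differentials to a sequence of lengths
whose values they conjectured.
Bachmann and Hopkins \cite{BH} gave a second proof of the real calculation,
as part of a result for all fields of characteristic not $2$.
They resolve the $2$-local $\eta$-inverted sphere by two copies of
connective Witt theory $\mathrm{kw}$. This requires constructing Adams
operations on Hermitian $K$-theory, computing the Witt homology of
$\mathrm{kw}$, and studying the operations on special linear cobordism.

The purpose of this article is to show that the passage from $\C$ to $\R$
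needs none of these constructions.
Recall that the $\eta$-inverted Milnor-Witt $n$-stem is the sum of the
groups $\hat\pi^\R_{*,*}[\eta^{-1}]$ in the bidegrees $(s,w)$ with $s-w=n$.

\begin{thm}[Guillou--Isaksen]
\label{thm:main}
\mbox{}
\begin{enumerate}
\item
For $n=0$, the $\eta$-inverted Milnor-Witt $n$-stem is the ring
$\Z_2[\eta^{\pm1}]$.
\item
For $n=4k-1$ with $k\geq 1$, it is the $\Z_2[\eta^{\pm1}]$-module
$\Z/2^{u+1}[\eta^{\pm1}]$, where $2^u$ is the largest power of $2$
dividing $4k$.
\item
For all other $n$, it vanishes.
\end{enumerate}
\end{thm}

The idea is to apply Bockstein operations to homotopy groups rather than to
$\Ext$ groups. The cofiber of $\rho$ over $\R$ has the homotopy groups of
the sphere over $\C$ \cite{BI,BS}, and $\rho$ is a unit multiple of $2$ once
$\eta$ is inverted. So, up to powers of $\eta$, the mod $2$ homotopy of the
$\eta$-inverted real sphere is $\F_2[\lambda,\mu]/\lambda^2$, with $\lambda$
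in degree $3$ and $\mu$ in degree $4$. The model to keep in mind is the
differential graded algebra
\[
\Z_2[\lambda,\mu]/\lambda^2, \qquad d\mu = 8\lambda .
\]
It has $d(\mu^k)=8k\,\lambda\mu^{k-1}$, and its homology is the answer in
Theorem \ref{thm:main}. We obtain the coefficient $8$ from the Chow degrees
of two classes in $\Ext$. We then show that enough of the Leibniz rule holds
in homotopy to produce the factor $k$. It does so because the
$\eta$-inverted Milnor-Witt $1$-stem and $2$-stem vanish, so that products of
two classes with finite coefficients behave as they do in ordinary homology.

The mechanism is classical. That squaring lengthens a Bockstein by one is
due to Browder \cite{Br} (see also \cite{May}), and B\"okstedt \cite{Bo} used
such an argument to find the torsion in $\mathrm{THH}(\Z)$.
Products with finite coefficients go back to Araki and Toda \cite{AT}.
Our count in the Milnor-Witt $3$-stem follows the method of \cite{DI2}, and
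amounts to the first case of \cite[Lemma 3.1]{GI2}; we include the proof.
The contribution here is the observation that this one case determines all
the rest.

We quote no result from \cite{GI2} or \cite{BH}. As in \cite{GI2}, the
calculations over $\C$ are taken as known. We do not recover the Adams
filtrations and Toda brackets that \cite{GI2} describes in addition to
Theorem \ref{thm:main}.

\section{Preliminaries}

\subsection{Notation}

Let $K$ be $\R$ or $\C$.
\begin{enumerate}
\item
$S_K$ is the $2$-completed motivic sphere spectrum over $K$, with homotopy
groups $\hat\pi^K_{s,w}$.
\item
$\Ext_K$ is the cohomology of the mod $2$ motivic Steenrod algebra over $K$,
and $\Ext_\cl$ is its classical counterpart.
\item
$\eta\in\hat\pi^K_{1,1}$ is the Hopf map, detected by $h_1$.
The element $\rho\in\hat\pi^K_{-1,-1}$ is the class of $-1$, and we use the
same name in $\Ext_\R$. Morel's relation \cite{Mo} reads $\eta(2+\rho\eta)=0$.
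\item
$E$ is the ordinary spectrum of maps from the $\R$-motivic sphere to
$S_\R[\eta^{-1}]$, and $F$ is defined in the same way over $\C$.
\item
$\nu(k)$ is the $2$-adic valuation of $k$, and $A[2]$ is the kernel of $2$
on an abelian group $A$.
\end{enumerate}

Completion at $2$ and inversion of $\eta$ are symmetric monoidal
localizations. Hence $E$ and $F$ are commutative ($E_\infty$) ring spectra,
and extension of scalars is a ring map $e\colon E\to F$. By construction,
\[
\pi_nE=\operatorname{colim}\bigl(\cdots\to\hat\pi^\R_{s,s-n}
\xrightarrow{\ \eta\ }\hat\pi^\R_{s+1,s+1-n}\to\cdots\bigr),
\]
and the $\eta$-inverted Milnor-Witt $n$-stem is $(\pi_nE)[\eta^{\pm1}]$.
Our task is to compute $\pi_*E$.

\subsection{Grading conventions}

A class in $\Ext_K^{s,f,w}$ has stem $s$, Adams filtration $f$, and weight
$w$. Its Milnor-Witt degree is $s-w$, and its Chow degree is $s+f-2w$.
We write $\Ext_K(n)$ for the part of $\Ext_K$ in Milnor-Witt degree $n$.
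The classes $\rho$, $h_0$, and $h_1$ have degrees $(-1,0,-1)$, $(0,1,0)$,
and $(1,1,1)$, so they all act on $\Ext_\R(n)$.
Their Chow degrees are $1$, $1$, and $0$.

\subsection{Background results}
\label{subsctn:background}

We need four general facts and three calculations.

\begin{enumerate}
\item[(A)]
The cobar complex for $\Ext_\R$ is finite in each tridegree and lies in
non-negative Chow degrees. Multiplication by $\rho$ on it is injective, with
cokernel the cobar complex for $\Ext_\C$. This is read off from Voevodsky's
description of the dual Steenrod algebra; see \cite[Sections 2--3]{DI2}.
Hence there is a long exact sequence of $\Ext_\R$-modules
\begin{equation}
\label{eq:Ext}
\cdots\to\Ext_\R(n)\xrightarrow{\rho}\Ext_\R(n)\to\Ext_\C(n)
\xrightarrow{\delta}\Ext_\R(n-1)\xrightarrow{\rho}\cdots .
\end{equation}
The cobar differential preserves Chow degree, so $\delta$ lowers it by one.

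\item[(B)]
The motivic May spectral sequence is multiplicative and converges to
$\Ext_\C$, with a finite filtration in each tridegree. Its $E_1$-page is
polynomial over $\F_2$ on classes $\tau$, $h_{i0}$, and $h_{ij}$ for
$i,j\geq1$. Their Milnor-Witt degrees are $1$, $2^{i-1}-1$, and
$2^{j-1}(2^i-1)-1$, and $h_{10}$ and $h_{11}$ detect $h_0$ and $h_1$
\cite{DI1}, \cite[Section 4]{GI1}.

\item[(C)]
The $\R$-motivic Adams spectral sequence of a finite cell spectrum converges
to the homotopy of its $2$-completion \cite{HKO}. The convergence is strong,
since the $E_2$-page is finite in each tridegree. In particular, each
$\hat\pi^\R_{s,w}$ is a pro-$2$ group, that is, an inverse limit of finite
$2$-groups.

\item[(D)]
Since $\rho$ is zero in $\hat\pi^\C_{*,*}$, the $S_\C$-module $S_\C/\rho$
retracts onto $S_\C$. Extension of scalars followed by this retraction is an
isomorphism $\pi_{*,*}(S_\R/\rho)\to\hat\pi^\C_{*,*}$
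\cite[Theorem 3.4]{BI}; see also \cite{BS}.
The reason is that, by (A), it is an isomorphism on Adams $E_2$-pages.

\item[(E)]
There is a ring isomorphism $\Ext_\cl[\rho^{\pm1}]\cong\Ext_\R[\rho^{-1}]$
taking $h_0$ to $h_1$ \cite[Theorem 4.1]{DI2}.
Since $\Ext_\cl[h_0^{-1}]=\F_2[h_0^{\pm1}]$ \cite{Ad}, the ring
$\Ext_\R[\rho^{-1},h_1^{-1}]$ is concentrated in Milnor-Witt degree $0$.

\item[(F)]
In Milnor-Witt degree $2$, the ring $\Ext_\C[h_1^{-1}]$ vanishes.
In Milnor-Witt degrees $3$ and $4$, it is free of rank one over
$\F_2[h_1^{\pm1}]$, on classes $v_2$ and $v_1^4$ of Chow degrees $1$ and $4$
respectively \cite[Theorem 1.1]{GI1}.

\item[(G)]
There is a ring isomorphism $\pi_*F\cong\F_2[\lambda,\mu]/\lambda^2$, where
$\lambda=\eta^{-4}\sigma$ has degree $3$ and $\mu=\eta^{-5}\mu_9$ has degree
$4$ \cite{AM}.
\end{enumerate}

\section{The Milnor-Witt $3$-stem}

This section contains all of our work with $\Ext$.
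We first check that the colimit defining $\pi_nE$ is attained at a finite
stage, which settles all questions of convergence.

\begin{lemma}
\label{lem:stable}
Fix $n$. For all sufficiently large $s$, the maps
\[
h_1\colon\Ext_\R^{s,*,s-n}\to\Ext_\R^{s+1,*+1,s+1-n},
\qquad
\eta\colon\hat\pi^\R_{s,s-n}\to\hat\pi^\R_{s+1,s+1-n}
\]
are isomorphisms. In particular, $\pi_nE$ is a pro-$2$ group.
\end{lemma}

\begin{proof}
The May generators in (B) other than $h_{10}$ and $h_{11}$ have positive
Milnor-Witt degree, and there are finitely many in each degree.
Thus the part of the May $E_1$-page in Milnor-Witt degree $n$ is finitely
generated over the Noetherian ring $\F_2[h_0,h_1]$. The same then holds for
$\Ext_\C(n)$, and for its submodule $\Ext_\R(n)/\rho$.
By induction on Chow degree, lifts of generators of this submodule generate
$\Ext_\R(n)$ over $\F_2[\rho,h_0,h_1]$.

The kernel and cokernel of $h_1$ on $\Ext_\R(n)$ are therefore finitely
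generated over $\F_2[\rho,h_0]$. Neither $\rho$ nor $h_0$ raises the stem,
so the kernel and cokernel vanish in large stems. This is the first claim.

In Milnor-Witt degree $n$, the Adams $E_2$-page of $S_\R/\eta$ is built from
the cokernel of $h_1$ on $\Ext_\R(n)$ and the kernel of $h_1$ on
$\Ext_\R(n-1)$. By (C), the group $\pi_{s,s-n}(S_\R/\eta)$ vanishes for
large $s$. Applying this to both $n$ and $n+1$ gives the second claim.
\end{proof}

\begin{lemma}
\label{lem:three}
The group $\pi_3E$ has order $8$.
\end{lemma}

\begin{proof}
Write $L(n)=\Ext_\R(n)[h_1^{-1}]$, and invert $h_1$ in \eqref{eq:Ext}.
By induction on Chow degree, $L(n)$ is generated over
$\F_2[\rho,h_1^{\pm1}]$ by lifts of generators of $L(n)/\rho$.
So (F) shows that $L(2)=0$, and then that $v_2$ lifts to a generator of
$L(3)$.

By (E), there is a least $b\geq1$ with $\rho^bv_2=0$. The kernel of $\rho$
on $L(3)$ is generated by $\rho^{b-1}v_2$, which has Chow degree $b$.
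By exactness, it is also generated by $\delta(v_1^4)$, which has Chow degree
$3$. Therefore $b=3$ and $\delta(v_1^4)\neq0$.
The latter implies that $L(4)/\rho=0$, so $L(4)=0$.

Now take $s$ large. By Lemma \ref{lem:stable}, the group
$\Ext_\R^{s,*,s-3}$ has a basis consisting of one $h_1$-multiple of each of
$v_2$, $\rho v_2$, and $\rho^2v_2$, while $\Ext_\R^{s\pm1,*,s-3}=0$.
No Adams differential can enter or leave, so
$\pi_3E\cong\hat\pi^\R_{s,s-3}$ has order $8$.
\end{proof}

\section{The cofiber of $2$}

\begin{lemma}
\label{lem:cofiber}
The map $e\colon E\to F$ extends to an equivalence of $E$-modules
$E/2\simeq F$.
\end{lemma}

\begin{proof}
Invert $\eta$ in (D). Extension of scalars and the retraction give an
$E$-linear equivalence to $F$ from the spectrum of maps from the sphere to
$S_\R[\eta^{-1}]/\rho$, and this equivalence extends $e$.
In $S_\R[\eta^{-1}]$ we have $2=-\rho\eta$ with $\eta$ a unit, so the cofiber
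of $\rho$ is also the cofiber of $2$.
\end{proof}

We obtain short exact sequences
\begin{equation}
\label{eq:mod2}
0\to(\pi_nE)/2\xrightarrow{\ e\ }\pi_nF
\xrightarrow{\ \partial_1\ }(\pi_{n-1}E)[2]\to0 .
\end{equation}

\begin{prop}
\label{prop:cyclic}
\mbox{}
\begin{enumerate}
\item
$\pi_nE=0$ if $n<0$ or $n\equiv1,2\pmod4$, and $\pi_0E=\Z_2$.
\item
For $k\geq1$, the group $\pi_{4k-1}E$ is a non-zero cyclic $\Z_2$-module.
An element $g$ generates it if and only if $e(g)\neq0$.
\item
If $k\geq 1$ and $\pi_{4k-1}E$ is finite, then $\pi_{4k}E=0$.
\end{enumerate}
\end{prop}

\begin{proof}
In an abelian pro-$2$ group $A$, a finite set that spans $A/2$ generates $A$
over $\Z_2$. Indeed, the submodule that it generates is closed and maps onto
every finite quotient. By Lemma \ref{lem:stable}, this applies to $\pi_nE$.
We combine it with \eqref{eq:mod2} and (G).

For $n<0$ or $n\equiv1,2\pmod4$, we have $\pi_nF=0$, so $\pi_nE=0$.
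It follows that $e\colon(\pi_nE)/2\to\pi_nF=\F_2$ is an isomorphism for $n=0$
and for $n=4k-1$. This proves (2) and shows that $1$ generates $\pi_0E$.
Since $\pi_1F=0$, there is no $2$-torsion in $\pi_0E$, which proves (1).
In case (3), the map $\partial_1$ on $\pi_{4k}F$ is a surjection between
groups of order $2$, so $(\pi_{4k}E)/2=0$.
\end{proof}

\begin{defn}
For $k\geq1$, let $2^{a(k)}$ be the order of $\pi_{4k-1}E$, with
$a(k)=\infty$ if this group is infinite.
\end{defn}

Lemma \ref{lem:three} says that $a(1)=3$. Only the other values of $a(k)$
remain to be found, and this requires no further motivic input.

\section{Bockstein operations}

Fix $r\geq1$. Let $M$ be the ordinary mod $2^r$ Moore spectrum, with cells in
dimensions $0$ and $1$, and put $Q=E\wedge M$. There is a cofiber sequence
\[
E\xrightarrow{\ 2^r\ }E\xrightarrow{\ i\ }Q\xrightarrow{\ \partial\ }\Sigma E .
\]
The Bockstein is $\beta=i\partial$. It is induced by a map $M\to\Sigma M$,
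which we also call $\beta$.
Let $q\colon Q\to E/2\simeq F$ be reduction of coefficients, so that
\[
qi=e,\qquad \partial_1q=2^{r-1}\partial .
\]

\begin{lemma}
\label{lem:Leibniz}
There is a graded bilinear product on $\pi_*Q$ such that
$q(x\cdot y)=q(x)q(y)$ for all $x$ and $y$, and
\[
\beta(x\cdot y)=\beta(x)\cdot y+\beta(y)\cdot x
\]
when $x$ and $y$ have even degrees.
\end{lemma}

\begin{proof}
Smashing the truncation $E\to H\Z_2$ with $M$ gives a map
$t\colon Q\to H\Z/2^r$ that commutes with Bocksteins.
By Proposition \ref{prop:cyclic}(1), the fiber of $t$ has homotopy only in
degrees at least $3$. The cells of $M\wedge M$ have dimension at most $2$, so
\[
t_*\colon[M\wedge M,\Sigma^jQ]\to H^j(M\wedge M;\Z/2^r)
\]
is an isomorphism for $j\geq0$.

Let $\iota\in H^0(M;\Z/2^r)$ restrict to $1$ on the bottom cell, and let
$m\colon M\wedge M\to Q$ correspond to $\iota\times\iota$.
Write $T$ for the symmetry of $M\wedge M$. The Leibniz rule in ordinary
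cohomology gives
$\beta(\iota\times\iota)=\beta\iota\times\iota+T^*(\beta\iota\times\iota)$.
By the case $j=1$ above,
\begin{equation}
\label{eq:Leibniz}
\beta m=m(\beta\wedge1)+m(\beta\wedge1)T .
\end{equation}
Extend $m$ to an $E$-linear map from $Q\wedge_EQ=E\wedge M\wedge M$ to $Q$,
and set $x\cdot y=m(x\wedge y)$. In even degrees we have
$T(x\wedge y)=y\wedge x$, so \eqref{eq:Leibniz} gives the formula for $\beta$.

It remains to compare $qm$ with the composite of $q\wedge q$ and the
multiplication of $F$. These $E$-linear maps are determined by maps
$M\wedge M\to F$, both of which are $1$ on the bottom cell.
The other cells have dimensions $1$ and $2$, and $\pi_1F=\pi_2F=0$.
So the two maps are homotopic.
\end{proof}

We will not need the product to be associative.
The next lemma shows how $\beta$ records the numbers $a(k)$.

\begin{defn}
For $k\geq 1$, a \emph{$k$-pair} consists of elements $x\in\pi_{4k}Q$ and
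$y\in\pi_{4k-1}Q$ whose images under $q$ are non-zero.
Equivalently, $q(x)=\mu^k$ and $q(y)=\lambda\mu^{k-1}$.
\end{defn}

\begin{lemma}
\label{lem:pair}
\mbox{}
\begin{enumerate}
\item
If $r\leq a(k)<\infty$, then there is a $k$-pair with $\beta x=2^{a(k)-r}y$.
\item
If there is a $k$-pair with $\beta x=2^dy$ and $0\leq d<r$, then $a(k)=r+d$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $g$ generate $\pi_{4k-1}E$ and put $y=i(g)$.
Since $2^r$ annihilates $2^{a(k)-r}g$, there is an $x$ with
$\partial x=2^{a(k)-r}g$. Then $\beta x=2^{a(k)-r}y$.
Both $q(y)=e(g)$ and $\partial_1q(x)=2^{a(k)-1}g$ are non-zero, so $(x,y)$ is
a $k$-pair.

For (2), we can write $y=i(g)$ because $\pi_{4k-2}E=0$.
The element $g$ is a generator since $e(g)=q(y)\neq0$.
The hypothesis says that $\partial x\equiv2^dg$ modulo $2^r$.
As $d<r$, it follows that $\partial x=2^dg'$ for some generator $g'$.
Now
\[
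2^{r+d}g'=2^r\partial x=0,
\]
so $\pi_{4k-1}E$ is finite. By Proposition \ref{prop:cyclic}(3) and
\eqref{eq:mod2}, the map $\partial_1$ is injective on $\pi_{4k}F$. Therefore
\[
2^{r+d-1}g'=2^{r-1}\partial x=\partial_1q(x)\neq0 . \qedhere
\]
\end{proof}

\section{$\eta$-inverted homotopy groups}

\begin{prop}
\label{prop:order}
For all $k\geq1$, we have $a(k)=\nu(k)+3$.
\end{prop}

\begin{proof}
We use induction on $k$. The case $k=1$ is Lemma \ref{lem:three}.

Suppose that $k=2j$, and take $r=a(j)$, which is finite and at least $3$.
By Lemma \ref{lem:pair}(1), there is a $j$-pair with $\beta x=y$.
Lemma \ref{lem:Leibniz} shows that $(x\cdot x,\,y\cdot x)$ is a $k$-pair and
that
\[
\beta(x\cdot x)=2\,(y\cdot x).
\]
Lemma \ref{lem:pair}(2) with $d=1$ gives $a(k)=a(j)+1$.

Suppose that $k=2j+1$ with $j\geq1$, and take $r=3$.
We know that $a(1)=3$ and $4\leq a(2j)<\infty$.
By Lemma \ref{lem:pair}(1), there is a $1$-pair $(x,y)$ with $\beta x=y$, and
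there is a $2j$-pair $(x',y')$ with $\beta x'$ divisible by $2$.
The map $q$ annihilates multiples of $2$, so Lemma \ref{lem:Leibniz} gives
\[
q(x\cdot x')=\mu^k,\qquad
q\beta(x\cdot x')=q(y)q(x')=\lambda\mu^{k-1}.
\]
Thus $x\cdot x'$ and $\beta(x\cdot x')$ form a $k$-pair.
Lemma \ref{lem:pair}(2) with $d=0$ gives $a(k)=3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:cyclic} and \ref{prop:order}, the ring $\pi_0E$ is
$\Z_2$, and for $k\geq1$ the group $\pi_{4k-1}E$ is cyclic of order
$2^{\nu(k)+3}=2^{\nu(4k)+1}$. Since these cyclic groups are finite,
parts (1) and (3) of Proposition \ref{prop:cyclic} show that all other
homotopy groups of $E$ vanish. The theorem follows because the
$\eta$-inverted Milnor-Witt $n$-stem is $(\pi_nE)[\eta^{\pm1}]$.
\end{proof}

\begin{rmk}
The theorem also determines the ring structure. A product of two classes of
positive Milnor-Witt degree lies in a degree congruent to $2$ modulo $4$,
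so it is zero.
\end{rmk}

\end{document}
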